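\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
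\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Torelli theorem for bundles twisted by an order]{Torelli theorem for moduli spaces of bundles twisted by an arbitrary order on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fixed-determinant moduli spaces of stable bundles over an arbitrary order in a central simple algebra on a smooth projective curve of genus at least two, over any field. Apart from the classical exception $\PP^3$, such a space, even up to isomorphism in codimension one, determines the curve, the rank, and the Brauer class up to sign and constants. The class may be ramified, and the ramification may be wild. If the orders are hereditary, or if the reduced trace is surjective, every isomorphism comes from a unique Morita equivalence. An example shows that this can fail for other orders. For Azumaya algebras, this removes the hypotheses on characteristic, genus and degree from the Torelli theorem of Ghosh, Gong and Lieblich for twisted moduli spaces.
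\end{abstract}

\maketitle

\section{Introduction}

The nonabelian Torelli problem is to reconstruct a curve from a moduli space of vector bundles on it. Over a field that is not algebraically closed, the bundles can be twisted by a Brauer class, and one would like to reconstruct that class too. This paper does so for every class in the Brauer group of the function field, over every ground field.

Over $\mathbb C$, the case of coprime rank and degree is due to Mumford--Newstead \cite{MN}, Tyurin \cite{Ty} and Narasimhan--Ramanan \cite{NR75}. Kouvidakis--Pantev \cite{KP} treated all degrees in genus at least $3$ and found the automorphism group. Later proofs use Hecke curves \cite{HR,Sun} or the Hitchin discriminant \cite{BGM}. Alfaya--G\'omez \cite{AG} classified isomorphisms between complex moduli spaces of parabolic bundles with full flags and generic weights in genus at least $6$. Alfaya--Biswas \cite{AB} treated framed bundles.

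The closest earlier work is that of Ghosh, Gong and Lieblich \cite{GGL}, who consider the moduli space $M_C^{ss,\alpha}(r,\cL)$ of bundles twisted by an unramified class $\alpha\in\Br(C)[r]$. They recover $C$ when $2r$ is invertible and $(g,r)\neq(2,2)$, under hypotheses on the Hitchin system which they verify in characteristic zero and in two ranges of positive characteristic. They recover the Leray class $\lambda_C(\alpha)\in H^1(k,\Pic_{C/k})$ up to sign when the characteristic is zero, $g\geq3$, and the degree residues $e_\alpha\in\ZZ/r\ZZ$ of the two spaces are already known to agree up to sign. Separate arguments in characteristic $\neq2$ handle the rank-$2$ stack with trivial determinant, and rank $2$ with odd determinant on hyperelliptic curves.

We work in the following setting. Let $C$ be a smooth projective geometrically connected curve of genus $g\geq2$ over a field $k$. Let $\cA$ be an $\cO_C$-order in a central simple algebra over $K=k(C)$, of class $\alpha\in\Br(K)$. An \emph{$\cA$-bundle} is a coherent right $\cA$-module $L$ which is locally a projective generator. Then $\cA_L:=\cEnd_\cA(L)$ is an order in a central simple algebra, whose degree we call the \emph{rank} of $L$.

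Fix an $\cA$-bundle $L_0$ of rank $r\geq2$ over $\bar k$. A bundle locally isomorphic to $L_0$ is an $\cA_{L_0}^\times$-torsor, so the reduced norm assigns to it a point of the Picard scheme. Let $\cM$ be the stack of those bundles for which this point is the origin. We assume that $\cM$ is defined over $k$ as a substack of the stack of $\cA$-bundles, as happens for $L_0=\cA^{\oplus m}$. Let $M$ be the moduli space of the objects of $\cM$ that are slope stable with respect to $\cA$-submodules. It is a smooth quasi-projective variety; see \cite{Si,La} for its construction. We call $M$ a \emph{fixed-determinant moduli space of $\cA$-bundles}. For Azumaya algebras these spaces include the stable loci of all the moduli spaces in \cite{GGL}.

We call $M$ \emph{exceptional} if $g=r=2$, the order is Azumaya, and the corresponding vector bundles over $\bar k$ have even degree. The projective moduli space is then a form of $\PP^3$, whatever the curve.

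Let $(C',\cA',\alpha',r',\cM',M')$ be a second set of data. A \emph{pseudo-isomorphism} $M\dashrightarrow M'$ is a birational map which is an isomorphism in codimension one. Put $\cA^{1}=\cA$, $\cA^{-1}=\cA^{\mathrm{op}}$, $L^1=L$ and $L^{-1}=\cHom_\cA(L,\cA)$. A \emph{standard equivalence} is a triple $(\sigma,\epsilon,\cN)$ over the separable closure $k_s$, consisting of an isomorphism $\sigma:C\to C'$, a sign $\epsilon$, and the isomorphism class of an invertible $(\cA^\epsilon,\sigma^*\cA')$-bimodule $\cN$, such that
\[
L\longmapsto\sigma_*(L^\epsilon\otimes_{\cA^\epsilon}\cN)
\]
carries $\cM$ to $\cM'$. In rank $2$ dualization is redundant, and we require $\epsilon=1$.

\begin{theorem}[Torelli theorem for orders]\label{main}
Let $k$ be any field. Let $M$ and $M'$ be non-exceptional fixed-determinant moduli spaces for arbitrary orders $\cA$ and $\cA'$, and let $\Phi:M\dashrightarrow M'$ be a pseudo-isomorphism over $k$.
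\begin{enumerate}
\item We have $r=r'$, and there are a $k$-isomorphism $\sigma:C\to C'$, a sign $\epsilon$ and a class $b\in\Br(k)$ such that
\[
\sigma^*\alpha'=\epsilon\alpha+b\quad\text{in }\Br(k(C)).
\]
\item Suppose that $\cA$ and $\cA'$ are hereditary, or that the reduced trace $\cA\to\cO_C$ is surjective. Then $\Phi$ is induced by a unique standard equivalence. Pseudo-isomorphisms over $k$ thus correspond bijectively to Galois-invariant standard equivalences. Moreover, $\sigma^*\cA'$ is Morita equivalent to $\cA^\epsilon\otimes_kB$ for a central simple $k$-algebra $B$.
\item The hypothesis in \textup{(2)} cannot be dropped. Let $k$ be algebraically closed of characteristic $p$, and let $r\geq3$ be divisible by $p$. Every $C$ carries two orders in $M_r(K)$ which have pseudo-isomorphic moduli spaces but are not Morita equivalent, even up to opposites and automorphisms of $C$.
\end{enumerate}
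\end{theorem}

Maximal orders are hereditary, so part (2) applies to every class in $\Br(K)$. The trace is surjective whenever $r\in k^\times$, so part (2) also applies to every order in characteristic zero.

These moduli spaces are usually not forms of moduli spaces of parabolic bundles, even for maximal orders. For example, take $k=\mathbb F_2(a,b)$ and a parameter $t$ at a rational point. The local order with generators $i,j$ and relations $i^2=a$, $j^2=b$, $ij+ji=t$ is maximal, since modulo $t$ it is the field $k(\sqrt a,\sqrt b)$. Over $\bar k$ it is still a local ring, and is therefore no longer hereditary.

In the setting and notation of \cite{GGL} we obtain the following.

\begin{corollary}\label{cor}
Let $k$ be any field, let $g,g',r,r'\geq2$, and exclude the exceptional case. If $M_C^{ss,\alpha}(r,\cL)\cong M_{C'}^{ss,\beta}(r',\cL')$, then $r=r'$, and there are a $k$-isomorphism $\sigma:C\to C'$ and a sign $\epsilon$ with
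\[
\lambda_C(\alpha)=\epsilon\,\sigma^*\lambda_{C'}(\beta),\qquad e_\alpha=\epsilon e_\beta .
\]
For $r=r'$, the $k$-isomorphisms correspond bijectively to the triples $(\sigma,\epsilon,\xi)$, with $\epsilon=1$ if $r=2$, where $\xi$ is a $k$-point of the Picard scheme of $(\sigma^*\beta-\epsilon\alpha)$-twisted line bundles satisfying $\xi^{r}=\sigma^*\cL'\otimes\cL^{-\epsilon}$.
\end{corollary}

The proof has two stages.

\subsubsection{The curve and the Brauer class}
The Hitchin fibres of a general order need not be abelian varieties, so we use the Hecke curves of Narasimhan--Ramanan \cite{NR78} instead. For ordinary bundles over $\mathbb C$, their splitting type and their relation to singular spectral curves are due to Hwang and Ramanan \cite{Hw,HR}. Sun \cite{Sun} characterized them by their degree.

Degree alone does not characterize them for an order. Our substitute is the following observation. Along the image under $\Phi$ of a Hecke curve, the ample part of $T_{M'}$ is a module over $\cO_{C'}$. Its unique summand $\cO(2)$ is a submodule, and is therefore killed by the ideal of a single point. This forces the image to be a Hecke curve. The Hecke curves through the generic point of $M$ form a twisted flag bundle over the curve, from which we read off $C$ and $\alpha$.

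\subsubsection{The order}
The first stage identifies the generic fibres of $\cA_L$ and $\cA'_{\Phi(L)}$. We show that this identification is constant along Hecke curves, in the spirit of the continuation arguments of Hwang--Mok \cite{HM}. The tangent directions of Hecke curves still span after adding a unimodular level structure of any depth. It follows that the identification respects the local elements of reduced norm one. Under either hypothesis of part (2), these elements determine the order.

For orders that are not Azumaya, we make no claim about compactifications of $M$. We also do not reprove the result of \cite{GGL} on the moduli stack in the exceptional case.

\subsection{Structure of the paper}
Section~\ref{s2} collects the facts we need about a general $\cA$-bundle. Section~\ref{s3} proves part (1) of Theorem~\ref{main}, and Section~\ref{s4} proves parts (2) and (3) and Corollary~\ref{cor}. Both assume $\dim M\geq4$. Appendix~\ref{app} treats the remaining case, which is rank $2$ and odd degree in genus $2$.

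\subsection{Notation}
We write $\omega$ for the canonical bundle of a curve, and $t$ for a parameter at the point under discussion. For a sheaf $E$ on $C$, the stalk, completed stalk, fibre and generic fibre are $E_x$, $\widehat E_x$, $E|_x$ and $E_K$. An open subset is \emph{big} if its complement has codimension at least $2$. ``General'' means in a suitable dense open subset. The two actions of $\cO_C$ on a bimodule are assumed to agree. For a sheaf $\cE$ on $C\times\PP^1$, we write $\cE(n)$ for its twist by $\cO_{\PP^1}(n)$ and $\cE|_x$ for its restriction to $\{x\}\times\PP^1$. The projection to the curve is $q$.

\section{Moduli spaces of bundles over an order}\label{s2}

In this section $k$ is algebraically closed, of any characteristic.

\subsection{Structure of the moduli stack}
By Tsen's theorem and the Morita equivalence given by $L_0$, we may assume that $\cA$ is an order in $M_r(K)$ and $L_0=\cA$. Choose a vector bundle $E_0$ with $\cA\subset\cEnd(E_0)$. Let $D$ be the support of the quotient and $\ell$ its length.

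The \emph{underlying bundle} of $L$ is $E=L\otimes_\cA E_0$. We have $L\subset\cHom(E_0,E)$ and $\cA_L\subset\cEnd(E)$, with equality away from $D$. To give $L$ is to give $E$ and, for each $z\in D$, a frame $\varphi:\widehat E_{0,z}\xrightarrow{\sim}\widehat E_z$ modulo $\widehat\cA_z^\times$; then $\widehat L_z=\varphi\widehat\cA_z$. Thus $\cM$ is fibred over the stack of vector bundles with determinant $\det E_0$, and the fibre is a homogeneous space of dimension $\ell$ under a jet group of $\GL_r$. In particular $\cM$ is smooth, irreducible and unirational, and $E$ is general if $L$ is.

Let $\cA_L^\vee\supset\cEnd(E)$ be the dual of $\cA_L$ under the trace form, and put $V_L=H^0(\cA_L^\vee\otimes\omega)$. For stable $L$, the tangent and cotangent spaces of $M$ are
\[
T_L=\ker\bigl(\tr:H^1(\cA_L)\to H^1(\cO_C)\bigr),\qquad T_L^*=V_L/H^0(\omega).
\]
Hence $\dim M=(r^2-1)(g-1)+\ell$. This is at least $4$ unless $g=r=2$ and $D=\varnothing$.

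If $r=2$ and $z\in D$, then $\cA$ preserves a line in $E_0|_z$ by Burnside's theorem. So $L$ has a second underlying bundle $E^-\subset E$, of colength one at $z$.

The loci estimated below are invariant under tensoring by $\Pic^0(C)$. We may therefore compute their codimensions without fixing the determinant. We use that the stack of coherent sheaves on $C$ has dimension $-\chi(F,F)$ at $F$, and that the extensions of $F_2$ by $F_1$ form a stack of dimension $-\chi(F_2,F_1)$ \cite[Proposition A.3]{Ho10}.

\begin{lemma}\label{big}
If $M$ is not exceptional, the stable locus is big in $\cM$.
\end{lemma}

\begin{proof}
A proper nonzero saturated submodule of $L$ has the form $L_1=L\cap\Hom(E_{0,K},F)$ for a subspace $F\subset E_K$. Put $L_2=L/L_1$, $r_1=\dim F$ and $r_2=r-r_1$, and suppose $\mu(L_1)\geq\mu(L_2)$. The vector bundle $\cH=\cHom_\cA(L_1,L_2)$ has generic fibre $\Hom(F,E_K/F)$.

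The first-order deformations of $L_1$ inside $L$ form $H^0(\cH)$. A first-order deformation of $L$ to which $L_1$ extends lies in the kernel of the surjection $H^1(\cA_L)\to H^1(\cH)$. So the dimension of the stack of pairs at $(L,L_1)$ is smaller than that of the stack of all $L$ by at least
\[
-\chi(\cH)=r_1r_2(g-1)-\deg\cH .
\]

At the generic point, $\cH\otimes L_1\to L_2$ is the matrix multiplication tensor. Its stabilizer in the product of the three special linear groups acts irreducibly on each of the three factors. The stabilizer of an unstable nonzero vector lies in a proper parabolic subgroup \cite[\S3]{Ke}, so some homogeneous invariant of degree $n>0$ is nonzero on this tensor. The invariant gives a nonzero section of a line bundle of degree $n(\mu(L_2)-\mu(L_1)-\mu(\cH))$. Hence $\deg\cH\leq0$, and $-\chi(\cH)\geq2$ unless $g=r=2$ and $\deg\cH=0$.

In this last case the injection $\cH\otimes L_1\to L_2$ is an isomorphism, by degrees. Then $\cH^{-1}\subset\cHom_\cA(L_2,L_1)\subset\cHom(E/N,N)$, where $N=E\cap F$. Since $M$ is not exceptional, we may assume that $E$ has odd degree, after replacing it by $E^-$ if necessary. Then $E$ is unstable, and such bundles have codimension at least $g=2$.
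\end{proof}

\subsection{Higgs fields on a general bundle}
Put $V_E=H^0(\cEnd(E)\otimes\omega)\subset V_L$. The next lemma is Laumon's theorem on very stable bundles \cite{Lau}. We include a proof valid in all characteristics; compare the count in \cite{MS}.

\begin{lemma}\label{finite}
For general $E$, the characteristic polynomial $V_E\to\bigoplus_{i=1}^rH^0(\omega^i)$ is finite and surjective.
\end{lemma}

\begin{proof}
Both spaces have dimension $r^2(g-1)+1$ and the map is weighted homogeneous. So it suffices to show that a general $E$ has no nonzero nilpotent Higgs field. This follows if the stack of nilpotent pairs $(E,\theta:E\otimes\omega^{-1}\to E)$ has dimension at most $r^2(g-1)$. We prove that bound by induction on $r$.

Let $E_1\otimes\omega^{-1}=\ker\theta$ and $\bar E=E/E_1$, of ranks $r_1>0$ and $\bar r$. Then $\theta$ is given by an injection $\bar E\otimes\omega^{-1}\to E$ lifting a nilpotent field $\bar\theta$ on $\bar E$. Fix $(\bar E,\bar\theta)$, with kernel $N$ and cokernel $Q$. The lift restricts to an injection $N\to E_1$. The pairs $(E_1,N\hookrightarrow E_1)$ are extensions of a variable sheaf by $N$, and form a stack of dimension $-\chi(E_1/N,E_1)$. For a fixed such pair, the Baer difference of two choices of $E$ with a lift is an extension of $Q$ by $E_1$. So the fibre over $(\bar E,\bar\theta)$ has dimension at most
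\[
-\chi(E_1,E_1)+\chi(N,E_1)-\chi(Q,E_1)=(g-1)(r_1^2+2r_1\bar r)=(g-1)(r^2-\bar r^2).\qedhere
\]
\end{proof}

Call $\theta\in V_L$ \emph{irreducible} if its characteristic polynomial is irreducible over $K$. Equivalently, $\theta$ preserves no proper nonzero subspace of $E_K$.

\begin{lemma}\label{red}
Let $\dim M\geq4$ and let $L$ be general. The set $R\subset V_L$ of reducible fields has codimension at least $2$. The set $R_2$ of fields whose characteristic polynomial has a repeated factor has codimension at least $3$.
\end{lemma}

\begin{proof}
Multiplication of monic polynomials is a finite map, so $R$ and $R_2$ are closed cones. It is therefore enough to prove each bound after intersecting with some linear subspace. By Lemma~\ref{finite}, the fields in $V_E$ whose polynomial has factors of degrees $r_1$ and $r_2=r-r_1$ have codimension at least $2r_1r_2(g-1)-1$. This is at least $3$ unless $g=r=2$.

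Let $g=r=2$. Then $R_2\cap V_E=H^0(\omega)$ has codimension $3$ in $V_E$. Choose $z\in D$ and $E^-$ as above, and consider the six-dimensional subspace $H^0((\cEnd (E)+\cEnd (E^-))\otimes\omega)$ of $V_L$. Near $z$ its elements have the form $\left(\begin{smallmatrix}a&b/t\\c&d\end{smallmatrix}\right)dt$ with $a,b,c,d$ regular. The trace is regular and the determinant has at most a simple pole. So if the eigenvalues are rational forms, they are regular at $z$, and $b(z)c(z)=0$. Thus the reducible elements lie in $V_E\cup V_{E^-}$. These are hyperplanes, and by Lemma~\ref{finite} neither is contained in $R$.
\end{proof}

All but finitely many points $x$ satisfy
\begin{equation}\label{x}
x\notin D,\qquad h^0(\cO_C(2x))=1 .
\end{equation}
For such $x$ and stable $L$, taking polar parts gives a map
\begin{equation}\label{polar}
\fsl(E|_x)\longrightarrow T_L,\qquad a\longmapsto a/t .
\end{equation}
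If $H^0(\cA_L(x))=k$, then this map is injective and, by duality, evaluation $V_L\to\End(E|_x)\otimes\omega|_x$ is surjective.

\begin{lemma}\label{ev}
If $x$ satisfies \eqref{x}, then $H^0(\cEnd(E)(x))=k$ for a general bundle $E$ of any rank and degree.
\end{lemma}

\begin{proof}
We use Hirschowitz's theorem: for general bundles $F_1,F_2$ of given ranks and degrees, at most one of $\Hom(F_1,F_2)$ and $\Ext^1(F_1,F_2)$ is nonzero. A proof in arbitrary characteristic is in \cite[Appendix A]{Ho10}.

We argue by induction on $r$, the case $r=1$ being clear. Write the rank and degree as $(r_1,d_1)+(r_2,d_2)$ with $r_i>0$ and $\delta:=r_1d_2-r_2d_1\in\{0,1\}$. Take general bundles $E_i$ of these types, and an extension $0\to E_1\to E\to E_2\to0$ with general class $\kappa$. We have
\[
\chi(E_1,E_2(x))=\delta-r_1r_2(g-2),\qquad \chi(E_2,E_1(x))=-\delta-r_1r_2(g-2).
\]
So $\Hom(E_2,E_1(x))=0$. Also $\Hom(E_1,E_2(x))=0$, unless $g=2$ and $\delta=1$, when it is spanned by one element $u$. In that case $u$ does not lift to $E(x)$: the obstruction $\kappa\circ u$ pairs with a nonzero $w\in H^0(\omega(-x))$ to give $\langle\kappa,wu\rangle$, which is nonzero for general $\kappa$.

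Hence every section of $\cEnd(E)(x)$ preserves $E_1$. By induction it acts by scalars on $E_1$ and $E_2$, and it is determined by these scalars. Thus $h^0(\cEnd(E)(x))\leq2$. Equality holds exactly when there is a projection $\pi_x:E\to E_1(x)$ restricting to the identity on $E_1$, that is, when $\kappa$ dies in $\Ext^1(E_2,E_1(x))$. This quotient of $\Ext^1(E_2,E_1)$ is nonzero unless $g=2$ and $\delta=0$. Outside that case we are done by semicontinuity.

Let $g=2$ and $\delta=0$, and let $w$ be a form with divisor $x+\bar x$. By \eqref{x}, $\bar x\neq x$. We have projections $\pi_x$ and $\pi_{\bar x}$. They are distinct, since otherwise they would be regular and would split the extension. Therefore $[\pi_x,\pi_{\bar x}]=\pi_{\bar x}-\pi_x\neq0$. Suppose the generic value of $h^0$ were $2$. Then $\pi_x$ would extend along every first-order deformation $\tau\in H^1(\cEnd(E))$, so $[\tau,\pi_x]=0$ in $H^1(\cEnd(E)(x))$. Pairing with $w\pi_{\bar x}$ gives $\langle\tau,w[\pi_x,\pi_{\bar x}]\rangle=0$ for all $\tau$. This contradicts Serre duality.
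\end{proof}

\begin{lemma}\label{ev2}
Let $r=2$ and $\dim M\geq4$, and let $x$ satisfy \eqref{x}. Then $H^0(\cA_L(x))=k$ on a big open subset of $M$.
\end{lemma}

\begin{proof}
A nonscalar $\phi\in H^0(\cA_L(x))$ has constant trace and determinant by \eqref{x}. So we may assume $\phi^2=0$ or $\phi^2=\phi$. The stack of rank-$2$ bundles has dimension $4g-4$.

If $\phi^2=0$, then $E$ is an extension of a line bundle $Q$ by a line bundle $N$ with $H^0(N\otimes Q^{-1}(x))\neq0$. Put $\delta=\deg N-\deg Q$. The condition on $(N,Q)$ has codimension at least $g-1-\delta$, and the extensions contribute $g-1-\delta$. So these bundles form a family of dimension at most $2g-2$.

If $\phi^2=\phi$, the sum of the two eigenbundles has colength at most one in $E$, supported at $x$. So the pairs $(E,\phi)$ form a family of dimension at most $2g-1$. This suffices if $g\geq3$. If $g=2$, there is a point $z\in D$. The $\cA_L$-invariant line in $E|_z$ must be an eigenline of $\phi$, which is one further condition on the frame.
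\end{proof}

\section{Torelli theorem for the curve and the Brauer class}\label{s3}

In this section $\dim M=\dim M'\geq4$, and $\Phi:U\to U'$ is an isomorphism of big open subsets. We write $L'=\Phi(L)$. Until \S\ref{proof1}, the field $k$ is algebraically closed.

\subsection{Generically constant rational curves}
A morphism $f:\PP^1\to M$ is given by a family $(L_s)$, with underlying bundle $\cE$ on $C\times\PP^1$. The family is unique up to a twist by $\cO_{\PP^1}(n)$. Call $f$ \emph{generically constant} if $\cE$ can be chosen trivial on $\PP^1_K$.

In that case the $L_s$ are lattices in one $K$-vector space, independent of $s$ away from finitely many points. Their orders $\cA_s$ lie in the one algebra $\End(E_K)$, and we put $\cQ=\sum_s\cA_s$. Let $\cG\subset\cP$ be the locally free sheaves on $\PP^1$ with fibres
\[
\bigoplus_x\cQ_x/\cA_{s,x}\ \subset\ \bigoplus_x\End(E_K)/\cA_{s,x}.
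\]
The sheaf $\cG$ has finite rank, and $\cP/\cG$ is trivial. The summands at $x$ are modules over $\cO_{C,x}$.

\begin{lemma}\label{G}
Let $f$ be generically constant, and put $I_f=H^0(\cQ^\vee\otimes\omega)$.
\begin{enumerate}
\item The bundle $\cG$ is ample, and there is an exact sequence
\[
0\to(H^0(\cQ)/k)\otimes\cO\to\cG\to f^*T_M\to(I_f/H^0(\omega))^*\otimes\cO\to0 .
\]
In particular $H^0(f^*\Omega_M)=I_f/H^0(\omega)$.
\item The differential $df:T_{\PP^1}\to f^*T_M$ factors through $\cG$.
\item If the lattices do not vary at the points of $D$, then $\deg\cG=2rd$, where $d$ is the length of $R^1q_*\cE(-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\cG$ is generated by constant sections. A trivial quotient would be a nonzero linear form on $\bigoplus\cQ_x$ vanishing on every $\cA_s$, which is impossible. So $\cG$ is ample. The sequence is the cohomology sequence of $\cA_s\subset\cQ$, restricted to the kernels of the trace.

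The trivialization over $K$ gives a meromorphic connection in the direction of $\PP^1$. Its polar part is a map $T_{\PP^1}\to\cP$ lifting the Kodaira--Spencer map. It lands in $\cG$ because $\cP/\cG$ is trivial.

In (3), replacing $\cA_s$ by $\cEnd(E_s)$ does not change $\cG$. Since $c_1(\cE)$ comes from $C$, Riemann--Roch gives $\deg\cG=-\chi(\cEnd(\cE)(-1))=2rc_2(\cE)$ and $d=-\chi(\cE(-1))=c_2(\cE)$.
\end{proof}

\subsection{Hecke curves}
Let $x\notin D$, and let $\nu\in\End(E|_x)$ have rank one and square zero. Its kernel and image define elementary transformations $E_-\subset E\subset E_+$ at $x$, with $E_+/E_-\cong k(x)^2$. The lattices strictly between $E_-$ and $E_+$ are parametrized by $\PP^1$. Leaving $L$ unchanged away from $x$, we obtain the \emph{Hecke curve} $f:\PP^1\to\cM$ through $L$. It is generically constant, with $d=1$.

The pairs $(x,[\nu])$ form a variety $\cF_L$ of dimension $2r-2$, which is a bundle of point--hyperplane flag varieties over $C\setminus D$. Let $j:\cF_L\dashrightarrow\PP(T_L)$ send $(x,[\nu])$ to the tangent direction $[\nu/t]$.

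In a local trivialization, the lattices are $(1+s\nu/t)E$ and their limit. Expanding in $s$ shows that, at $x$,
\[
\cQ=\cA_L+t^{-1}[\nu,\cA_L]+\cO\, t^{-2}\nu .
\]
So $\cQ/\cA_L$ has length $2r-1$. Writing $\theta=(\theta_0+\theta_1t+\cdots)dt$, we get
\begin{equation}\label{I}
I_f=\{\theta\in V_L:\ [\nu,\theta_0]=0,\ \tr(\nu\theta_1)=0\}.
\end{equation}

For $\theta\in I_f$, let $\lambda$ be the eigenvalue of $\theta_0$ on the image of $\nu$. The adjugate of $\lambda-\theta_0$ is a multiple of $\nu$, possibly zero. Hence both partial derivatives of $\det(y-\theta/dt)$ vanish at $(t,y)=(0,\lambda)$. In other words, \emph{the spectral curve of $\theta$ is singular at $(x,\lambda)$}.

\begin{proposition}\label{hecke}
Let $L$ be general.
\begin{enumerate}
\item A general $f\in\cF_L$ lies in $U$, the map $j$ is unramified at $f$, and
\[
f^*T_M\cong\cO(2)\oplus\cO(1)^{2r-2}\oplus\cO^{\dim M-2r+1}.
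\]
\item If $Y\subset V_L$ is closed of codimension at least $2$, then $I_f\not\subset Y$ for general $f\in\cF_L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The stack of pointed Hecke curves is smooth over $\cM$, and is a $\PP^1$-bundle over the stack of Hecke curves. So a general Hecke curve avoids any given closed subset of codimension at least $2$ in $\cM$. The same holds with $x$ fixed. By Lemma~\ref{big}, a general Hecke curve lies in $U$.

The bundle $\cG$ is ample of rank $2r-1$ and degree $2r$, so it is $\cO(2)\oplus\cO(1)^{2r-2}$. Varying $x$ and $\nu$ in the polar part $\nu/t$ identifies $\cQ/\cA_L$ with the tangent space of the cone over $\cF_L$. By Lemma~\ref{G}, both remaining claims follow if $H^0(\cQ)=k$.

By duality, it suffices to show that the $2r-1$ conditions \eqref{I} are independent on $V_E$. The first $2r-2$ are independent by Lemma~\ref{ev}. Suppose that they imply the last for general $\nu$. By continuity they do so for all $\nu$ at the same point $x$. By Lemma~\ref{finite}, some $\theta\in V_E$ has characteristic polynomial $y^r+a$, where $a$ has a simple zero at $x$. Then $\theta_0$ is regular nilpotent and commutes with $\nu=\theta_0^{r-1}$. But the spectral curve is smooth over $x$, a contradiction.

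(2) We first show that $\theta_0-\lambda$ has corank one for general $f$ and general $\theta\in I_f$. The centralizer of $\nu$ is $k\oplus\Hom(\operatorname{coker}\nu,\ker\nu)$, and corank one means that the second component is invertible. By Lemma~\ref{ev}, the image of $I_f$ in the second summand has codimension at most one. If $r\geq3$, it contains an invertible element, because the determinant is irreducible of degree $r-1\geq2$.

Suppose that $r=2$ and that the claim fails. Then $\theta_0$ is scalar for all $\theta\in I_f$, so the image of \eqref{polar} lies in the fibre of $\cG$. This holds at a general point of a general Hecke curve. By Lemma~\ref{ev2}, $\fsl(\cE|_x)$ is a subbundle of $f^*T_M$ along such a curve. It has rank $3$ and degree $0$, whereas the subbundle $\cG$ has rank $3$ and degree $4$. This is a contradiction.

The spaces $I_f$ form a vector bundle $I$ over a dense open subset of $\cF_L$, and $\dim I=\dim V_L-1$. At a general point of $I$, the line $[\nu]$ is determined by $(\theta,x,\lambda)$, by the corank statement. So the part of $I$ over a general $x$ maps generically finitely to $V_L$. Its image has codimension $2$, and by Lemma~\ref{red} is not contained in $R_2$. Thus the spectral curve at a general point of $I$ is reduced, and has finitely many singular points $(x,\lambda)$. Hence $I\to V_L$ is generically finite, and its image has codimension one.
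\end{proof}

Let $H_L\subset T_L$ be the linear span of the image of $j$. For $z\in D$, let $T_{L,z}\subset T_L$ be the subspace of vectors represented by polar parts in $t^{-1}\cA_{L,z}/\cA_{L,z}$.

\begin{lemma}\label{span}
The dimension of $H_L$ is independent of $L$, and $\dim T_{L,z}<\dim H_L$ for all $z\in D$.
\end{lemma}

\begin{proof}
Write $\tr(\cA)=\cO_C(-\Gamma)$, and let $\cA_L^0\subset\cA_L$ be the kernel of the trace. The rank-one square-zero matrices span $\fsl_r$. So the annihilator of $H_L$ in $V_L$ is the space $H^0(\omega(\Gamma))$ of scalar fields. Dually, $H_L$ is the image of $H^1(\cA_L^0)\to H^1(\cA_L)$.

Let $z\in D$. If $\Gamma=0$, then $\dim H_L=\dim M\geq r^2$. The map $t^{-1}\cA_{L,z}/\cA_{L,z}\to H^1(\cO_C)$ is then nonzero, so $\dim T_{L,z}\leq r^2-1$.

If $\Gamma>0$, then $H_L=H^1(\cA_L^0)$ and $1\in\cA_L^0$. Also $\cA_L^0\neq\fsl(E)$, since $\fsl(E)$ generates $\cEnd(E)$ as an algebra. So $\deg\cA_L^0<0$, and Riemann--Roch gives $\dim H_L\geq r^2+1>\dim T_{L,z}$.
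\end{proof}

\subsection{Hecke curves are intrinsic}
Let $\cF\to(C\setminus D)\times M$ be the family of the varieties $\cF_L$.

\begin{theorem}\label{intrinsic}
We have $r=r'$, and $\Phi$ takes a general Hecke curve to a Hecke curve. This defines a birational map $\rho:\cF\dashrightarrow\cF'$ over $\Phi$ with $j'\circ\rho=d\Phi\circ j$. It is defined over any field of definition of $M$, $M'$ and $\Phi$.
\end{theorem}

\begin{proof}
By symmetry we may assume $\dim H_L\geq\dim H_{L'}$. Let $f$ be a general Hecke curve with $f(0)=L$, and let $f'=\Phi\circ f$, with underlying bundle $\cE'$. The bundle $f'^*T_{M'}$ has the splitting type of Proposition~\ref{hecke}(1).

\emph{Step 1: $f'$ is generically constant.} By Proposition~\ref{hecke}(2) and Lemma~\ref{red} for $M'$, some section of $f'^*\Omega_{M'}$ is represented at $s=0$ by an irreducible field $\theta'$. Since $H^1(\PP^1,\cO)=0$, the section lifts to a family of elements of $V_{L'_s}$. This family gives an endomorphism of $\cE'$ over $\PP^1_{K'}$, which preserves the Harder--Narasimhan filtration. As $\theta'$ is irreducible, the filtration is trivial. From now on $\cG$ and $\cP$ refer to $f'$.

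\emph{Step 2: the lattices $L'_s$ vary at only one point $y\in C'$.} Suppose they vary at two points $y_1,y_2$. Reparametrize the family of lattices at $y_i$ by $s\mapsto s/(1+b_is)$, independently for $i=1,2$. For $(b_1,b_2)$ near the origin, this gives morphisms $\PP^1\to M'$ with the same $1$-jet at $0$ as $f'$.

If two of these morphisms coincide, their families are isomorphic. The isomorphism is constant on $\PP^1_{K'}$ and is an automorphism of the stable bundle $L'$ at $s=0$. So it is a scalar, and the two families of lattices are equal. Thus the scheme of morphisms with this $1$-jet has dimension at least $2$ at $f'$. But its tangent space $H^0(f'^*T_{M'}(-2))$ has dimension one.

\emph{Step 3: $y\notin D'$.} By Lemma~\ref{G}(1), the image of $\cG$ in $f'^*T_{M'}$ is $\cO(2)\oplus\cO(1)^{2r-2}$, and the kernel is a trivial bundle. So $\cG$ is ample of degree $2r$ and rank at least $2r-1$. It is not $\cO(1)^{2r}$, since it receives a nonzero map from $T_{\PP^1}$. Therefore
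\[
\cG\cong T_{\PP^1}\oplus\cO(1)^{2r-2},\qquad h^0(\cP(-2))=h^0(\cG(-2))=1 .
\]
A parameter $t$ at $y$ acts nilpotently on $\cG$ and preserves $T_{\PP^1}$, so it kills $T_{\PP^1}$. The tangent vector of $f'$ is therefore represented by a polar part with a simple pole at $y$.

By Lemma~\ref{span}, none of the finitely many spaces $T_{L',z}$, $z\in D'$, contains $d\Phi(H_L)$. So for general $f$ none of them contains the tangent vector of $f'$. Hence $y\notin D'$.

\emph{Step 4: $f'$ is a Hecke curve.} The kernel of $t$ on the summand of $\cP$ at $y$ is $\cEnd(\cE'|_y)$. By Step 3, $h^0(\cEnd(\cE'|_y)(-2))=1$. As $\cE'|_y$ has degree zero, this forces
\[
\cE'|_y\cong\cO(1)\oplus\cO^{r'-2}\oplus\cO(-1),
\]
and $T_{\PP^1}$ is the summand $\cHom(\cO(-1),\cO(1))$. So the tangent vector of $f'$ is $\nu'/t$, with $\nu'$ of rank one and square zero. Thus $d\Phi\circ j$ lands in the closure of the image of $j'$. Since $j$ is generically finite, $2r-2\leq2r'-2$. Lemma~\ref{G}(3) gives $2r=2r'd$. Hence $r=r'$ and $d=1$.

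Let $\cE_-$ be the kernel of $\cE'\to\cE'|_y\to\cO(-1)$. Since $d=1$, we have $R^1q_*\cE_-(-1)=0$. So $\cE_-$ is trivial on every fibre of $q$, and $\cE_-=q^*E_-$. The subbundle $\cE'/\cE_-\cong\cO(-1)$ of $E_-(y)|_y\otimes\cO$ parametrizes a line in $\PP(E_-(y)|_y)$. This says that $f'$ is the Hecke curve of $(y,[\nu'])$.

\emph{Step 5: rationality.} The point $y$ is the support of the one-dimensional $\cO_{C'}$-module $H^0(\cG(-2))$, and $[\nu']$ is its value at $s=0$. This description uses only the family of orders and commutes with field extension. Applied to the generic point of $\cF$, it gives a rational map $\rho$ over the field of definition, with $j'\circ\rho=d\Phi\circ j$. The map $\rho$ is generically finite, hence dominant. In particular $d\Phi(H_L)=H_{L'}$. So the argument applies to $\Phi^{-1}$ as well, and gives an inverse to $\rho$.
\end{proof}

\subsection{Proving the Torelli theorem}\label{proof1}
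Now let $k$ be arbitrary. Scalars act trivially on $\cA_L$, so there is a universal order on $C\times M$. Let $\mathbf A$ be its generic fibre, a central simple algebra of degree $r$ over $k(C\times M)$. The universal bundle exists as a twisted sheaf for the gerbe of stable bundles over $M$. Hence
\begin{equation}\label{class}
[\mathbf A]-\alpha\ \text{ comes from }\Br(k(M)).
\end{equation}

\begin{proposition}\label{psi}
There is a $k$-isomorphism $\sigma:C\to C'$ such that $\rho$ covers $\sigma\times\Phi$. On generic fibres, $\rho$ is induced by a unique isomorphism $\psi:\mathbf A^\epsilon\to(\sigma\times\Phi)^*\mathbf A'$, for a unique sign $\epsilon$ subject to $\epsilon=1$ if $r=2$. Moreover, there is $c\in k(C\times M)^\times$ such that
\begin{equation}\label{dPhi}
d\Phi(a/t)=c\,\psi(a)/t\qquad\text{whenever }\tr a=0 .
\end{equation}
\end{proposition}

\begin{proof}
The generic fibre of $\cF\to C$ is geometrically integral and geometrically unirational. So the composite $\cF\dashrightarrow\cF'\to C'$ factors through a morphism $\sigma:C\to C'$. The same argument for $\rho^{-1}$ gives its inverse.

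By Lemma~\ref{ev}, $j$ embeds the generic fibre of $\cF\to C\times M$ in the projectivized tangent space. Its linear span is the space of trace-zero elements of $\mathbf A$. Since $j'\circ\rho=d\Phi\circ j$, the map $\rho$ is an isomorphism on these generic fibres, induced by a linear isomorphism of their spans.

If $r=2$, the generic fibres are the conics of $\mathbf A$ and $\mathbf A'$. If $r\geq3$, an isomorphism of point--hyperplane flag varieties preserves or exchanges the two projections, which are the two extremal contractions. In either case, over a separable closure the isomorphism is induced by a unique $\psi$ as stated. By uniqueness $\psi$ descends. Finally, two linear isomorphisms which agree on an irreducible spanning projective subvariety are proportional. This gives \eqref{dPhi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Put $\gamma=\sigma^*\alpha'-\epsilon\alpha\in\Br(K)$. By \eqref{class} and Proposition~\ref{psi}, its image in $\Br(k(C\times M))$ comes from $\Br(k(M))$. Spread this equality out and restrict it to $C\times\{m\}$ for a general $m\in M(k_s)$. We find that $\gamma$ is split by $k_s(C)$.

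So $\gamma$ has a residue in $H^1(k(x),\mathbb Q/\ZZ)$ at each closed point $x$. This residue vanishes over $k(x)\otimes_kk(M)$, a field in which $k(x)$ is algebraically closed. It is therefore zero, and $\gamma\in\Br(C)$.

The $\Pic_{C/k}$-torsor $\lambda_C(\gamma)$ has a point over $k(M)$. Its geometric components are abelian varieties and $M$ is geometrically unirational, so this point is a $k$-point. Thus $\lambda_C(\gamma)=0$, and $\gamma$ comes from $\Br(k)$.
\end{proof}

\section{Torelli theorem for the order}\label{s4}

We keep the notation of Section~\ref{s3}. We identify $C$ with $C'$ by $\sigma$. Dualization is a pseudo-isomorphism by Lemma~\ref{big}, so after replacing $\cA$ by $\cA^\epsilon$ we may assume $\epsilon=1$. Enlarge $D$ to contain $D'$.

\subsection{Transport along Hecke curves}
In this subsection we work over $\bar k$. For general $L$, the map $\psi$ specializes to an isomorphism of $K$-algebras $\psi_L:\End(E_K)\to\End(E'_K)$. Along a Hecke curve $(L_s)$ and its image under $\Phi$, neither algebra depends on $s$.

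\begin{proposition}\label{transport}
Along a general Hecke curve, $\psi_s:=\psi_{L_s}$ is independent of $s$.
\end{proposition}

\begin{proof}
Suppose first that $r=2$. Let $y\neq x$ be a general point. By Lemma~\ref{ev2}, the trivial bundles $\fsl(E|_y)\otimes\cO$ and $\fsl(E'|_y)\otimes\cO$ are subbundles of $f^*T_M=f'^*T_{M'}$. By \eqref{dPhi} they agree generically, so they are equal. Thus $c_s(y)\psi_s(y)$ is an isomorphism of trivial bundles on $\PP^1$, and is constant. It determines $\psi_s(y)$ through its action on the conic of square-zero elements.

Now let $r\geq3$. By Lemma~\ref{G}(1), each $\theta\in I_f$ defines the same cotangent section along the curve as some $\theta'\in I_{f'}$. Dualizing \eqref{dPhi} gives $\psi_s(\theta)\equiv c_s\theta'$ modulo scalar fields. Trivialize $\omega$ over $K$. Then the automorphism $\psi_0^{-1}\psi_s$ maps $\theta$ into $K\theta+K$.

If $\theta$ is irreducible, $K[\theta]$ is a field, and $\psi_0^{-1}\psi_s$ restricts to one of its finitely many $K$-automorphisms. This automorphism depends algebraically on $s$ and is trivial at $s=0$, so it is always trivial. Irreducible fields are dense in $I_f$ by Proposition~\ref{hecke}(2). Hence $\psi_0^{-1}\psi_s$ is conjugation by an element $u$ that commutes with all of $I_f$. In particular $u\in K[\theta]$ for irreducible $\theta$, and $K[u]$ is a field of some degree $m$ dividing $r$.

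The centralizer of $u$ has dimension $r^2/m$. By Lemma~\ref{ev}, $V_L$ spans $\End(E_K)$ over $K$. Since $I_f$ has codimension $2r-1$ in $V_L$, its $K$-span has dimension at least $(r-1)^2$. So $(r-1)^2\leq r^2/m$. For $r\geq3$ and $m\mid r$, this forces $m=1$.
\end{proof}

Choose a dense open $U_0\subset U$ with the following properties. For every $L\in U_0$, the map $\psi$ is an isomorphism at the generic point of $C\times\{L\}$, and a general Hecke curve through $L$ satisfies Theorem~\ref{intrinsic} and Proposition~\ref{transport}. Moreover, the polar divisor $P_L$ of $\psi_L:\cEnd(E)\dashrightarrow\cEnd(E')$ depends algebraically on $L\in U_0$.

Let $\cA_L^\flat\subset\cA_L$ be the suborder whose completed stalk at each $z$ is the $\widehat\cO_z$-span of the elements of $\widehat\cA_{L,z}$ of determinant one. It is an order, equal to $\cA_L$ outside $D$, as one sees from elementary matrices.

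\begin{proposition}\label{flat}
\leavevmode
\begin{enumerate}
\item For every $L\in U_0$, we have $\psi_L(\cA_L^\flat)\subset\cA'_{L'}$.
\item If $\tr(\cA)=\cO_C$, then $\cA_L^\flat=\cA_L$. In this case there is an $(\cA,\cA')$-bimodule $\cN$ such that, for general $L$, we have $L'\cong L\otimes_\cA\cN\otimes\xi_L$ compatibly with $\psi_L$, for some line bundle $\xi_L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take any point of $U_0$ as the base point $L_0$. Let $Z>0$ be a divisor with $\cEnd(E_0)(-Z)\subset\cA$. Consider the triples consisting of a bundle $E$, an isomorphism $\det E\cong\det E_0$, and a frame $\varphi:E_0|_Z\xrightarrow{\sim}E|_Z$ of determinant one. They form a smooth irreducible stack mapping to $\cM$. Let $X_Z$ be the preimage of $U_0$. It is an algebraic space whose image contains $L_0$. Hecke curves at points outside $Z$ lift to the stack of triples.

We claim that a rational function on $X_Z$ which is constant along general Hecke curves is constant. The cotangent space of $X_Z$ is $H^0(\fsl(E)^*\otimes\omega(Z))$. A covector that kills $\nu/t$ for general $(x,\nu)$ vanishes at a general $x$, and so is zero. Thus the function has zero differential. In characteristic $p$, it is then the $p$th power of a function with the same property, and we repeat the argument. This proves the claim.

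By Proposition~\ref{transport}, $P_L$ is constant along general Hecke curves. So it is constant on $X_Z$. Let $S$ be the union of its support with $D$. Outside $S$, the map $\psi_L$ sends the maximal order $\cA_L$ into $\cA'_{L'}$, and hence onto it.

Let $z\in S$. Choose a linear isomorphism $\tilde\psi:E_K\to E'_K$ inducing $\psi_L$, and consider the lattice
\[
\cN_z=\varphi^{-1}\tilde\psi^{-1}\widehat L'_z\ \subset\ \Hom(\widehat E'_{0,z},\widehat E_{0,z})[t^{-1}].
\]
It is well defined up to homothety. We normalize it to lie in $\Hom(\widehat E'_{0,z},\widehat E_{0,z})$ but not in $t$ times that module. Since $P_L$ is fixed, $\cN_z$ contains $t^n$ times that module for a fixed $n$. So it depends only on $\varphi$ modulo $t^n$.

Enlarge $Z$ to contain $nS$. Then $\cN_z$ defines a rational map from $X_Z$ to a Grassmannian. By Proposition~\ref{transport} and the claim, this map is constant. For $h\in\widehat\cA_z$ of determinant one, replacing $\varphi$ by $\varphi h$ is an automorphism of $X_Z$ which does not change $L$. Hence $h^{-1}\cN_z=\cN_z$.

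This proves $\psi_L(\cA_L^\flat)\subset\cA'_{L'}$ at a general point of $X_Z$. The inclusion is a closed condition on $L\in U_0$, being the vanishing of polar parts. So it holds at $L_0$.

(2) Suppose the trace is surjective. For every $n$, the reduced norm $(\cA_z/t^n)^\times\to(\cO_z/t^n)^\times$ is then a smooth surjection of $k$-groups. Its kernel is smooth with Lie algebra $\cA^0_z/t^n$, and its points lift to $\widehat\cA_z$ with determinant one. A linear subspace containing a smooth variety contains its tangent spaces, so $\cA^0\subset\cA^\flat$.

The semisimple quotient of $\widehat\cA_z$ is spanned by idempotents, these lift, and the radical has trace in $t\widehat\cO_z$. So some idempotent $\varepsilon\in\widehat\cA_z$ has unit trace. If it has rank $m$, then $a^{r-m}\varepsilon+a^{-m}(1-\varepsilon)$ has determinant one for all $a\in\bar k^\times$. Taking $a^r\neq1$ shows $\varepsilon\in\widehat\cA_z^\flat$. Therefore $\cA^\flat=\cA$.

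It follows that each $\cN_z$ is an $(\cA,\cA')$-bimodule. Let $\cN$ be the lattice with these completions at $S$ which equals $\cHom(E_0',E_0)$ elsewhere. At a general point of $X_Z$, the lattices $L\otimes_\cA\cN$ and $\tilde\psi^{-1}L'$ are homothetic at every point of $C$, so they differ by a line bundle. Finally, $X_Z\to U_0$ is surjective, because every frame can be made unimodular by an element of $\widehat\cA_z^\times$.
\end{proof}

\subsection{Proving the Torelli theorem}\label{proof2}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $L$ be a $k_s$-point of $M$ lying in $U_0$. Such points are dense, and $L$, $L'$ and $\psi_L$ are defined over $k_s$. We first show that $\psi_L(\cA_L)\subset\cA'_{L'}$. If the trace is surjective, this is Proposition~\ref{flat}.

Suppose that both orders are hereditary. This property is preserved by separable field extension and by Morita equivalence. At a point of $C_{k_s}$, the completions of $\psi_L(\cA_L)$ and $\cA'_{L'}$ are hereditary orders in one algebra $M_m(\Delta)$, where $\Delta$ is a division algebra. Each is the stabilizer of a chain of lattices in $\Delta^m$ \cite[\S39]{Re}, and any two such chains are split by a common basis. In this basis each order is the direct sum of its matrix entries, with the valuation ring of $\Delta$ in each diagonal position. If $a$ is an off-diagonal entry of the first order, then $1+a$ has reduced norm one. By Proposition~\ref{flat}(1), $a$ lies in the second order. This proves the inclusion.

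Both orders have Euler characteristic $1-g-\dim M$, so $\psi_L(\cA_L)=\cA'_{L'}$. Therefore
\[
\cN_L:=\cHom_\cA(L,\cA)\otimes_{\cA_L}L'
\]
is an invertible $(\cA,\cA')$-bimodule over $k_s$ with $L\otimes_\cA\cN_L\cong L'$. It defines a standard equivalence taking $L$ to $\Phi(L)$.

For general $L$, the bimodules $\cN_L$ fall into finitely many classes modulo tensoring by line bundles. If the trace is surjective, this is Proposition~\ref{flat}(2). In the hereditary case, two of them differ by an invertible $\cA$-bimodule. By Skolem--Noether this is an invertible two-sided fractional ideal. Locally it acts on the lattice chain by a translation, so it is a power of the radical. Some power of the radical is generated by $t$, and outside $D$ the radical itself is. The finiteness follows.

Since determinants are fixed, the line bundle is determined up to the finite group $\Pic(C_{\bar k})[r]$. So a single standard equivalence over $k_s$ agrees with $\Phi$ on a dense set of points, and hence induces $\Phi$.

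Any standard equivalence takes Hecke curves to Hecke curves, through its own identification of the endomorphism algebras. If it induces $\Phi$, then its curve map, sign and identification are the $\sigma$, $\epsilon$ and $\psi$ of Proposition~\ref{psi}. Its bimodule is then $\cN_L$. This proves uniqueness.

It remains to descend to $k$. By uniqueness, $(\sigma,\epsilon,\cN)$ is Galois invariant. Conversely, a Galois-invariant standard equivalence induces a pseudo-isomorphism over $k_s$ by Lemma~\ref{big}, and this descends to $k$.

Finally, define $\cN$ over a finite Galois extension $l/k$, and let $\cN_0$ be its direct image on $C$. Over $k_s$ we have $\cN_0\cong\cN^{\oplus[l:k]}$, and the bimodule $\cN$ has only scalar endomorphisms. So $B=\End(\cN_0)$ is a central simple $k$-algebra, and $\cN_0$ is an invertible $(\cA^\epsilon\otimes_kB,\sigma^*\cA')$-bimodule.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
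Choose a nonzero $\alpha$-twisted bundle $G$. The functor $\cHom(G,-)$ identifies twisted bundles with bundles over the Azumaya algebra $\cEnd(G)$, and preserves stability. The projective moduli spaces are geometrically integral, and outside the exceptional case their stable loci are big \cite[\S\S2--3]{Ho12}. So an isomorphism induces, and is determined by, a pseudo-isomorphism of the stable loci.

Over $k_s$, the invertible bimodules correspond to $(\sigma^*\beta-\epsilon\alpha)$-twisted line bundles $\xi$. The condition on determinants is $\xi^r=\sigma^*\cL'\otimes\cL^{-\epsilon}$. These equivalences preserve semistability, so they give isomorphisms of the projective spaces. Theorem~\ref{main}(2) now yields the bijection. The existence of a rational point $\xi$ gives $\lambda_C(\sigma^*\beta-\epsilon\alpha)=0$. Taking degrees after untwisting gives $e_\alpha=\epsilon e_\beta$.
\end{proof}

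\begin{remark}
By Lemma~\ref{big}, an isomorphism of full or semistable moduli stacks restricts to a pseudo-isomorphism of stable moduli spaces. So Theorem~\ref{main} also gives the stack-theoretic Torelli theorem of \cite{GGL} for $g\geq3$, and extends it to all ranks, degrees and characteristics.
\end{remark}

\subsection{A counterexample}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Fix $z\in C$. For $e\in M_r(k)$ of trace $1$, let $\cA_e\subset M_r(\cO_C)$ be the order which is maximal away from $z$ and has stalk
\[
\cO_z+\cO_z\,te+t^2M_r(\cO_z)
\]
at $z$. Let $G\supset G_1$ be $\GL_r$ and $\SL_r$ of $k[t]/t^2$, viewed as $k$-groups. The image of the unit group of the stalk in $G$ is $H_e=\{a+tb+tce: a\neq0\}$. Since $p\mid r$,
\[
\det(a+tb+tce)=a^r(1+tc/a).
\]
So the determinant maps $H_e$ onto $(k[t]/t^2)^\times$. Its scheme-theoretic kernel $H_1=\{a^r=1,\ c=0\}$ does not depend on $e$. Hence $G/H_e\cong G_1/H_1$ as $G_1$-varieties.

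The stack of locally free rank-one $\cA_e$-modules with trivialized determinant is a $G/H_e$-bundle over the stack of $\SL_r$-bundles. It is associated with the $G_1$-torsor of unimodular frames along $2z$. It is therefore independent of $e$. By Lemma~\ref{big}, the stable moduli spaces for all $e$ are pseudo-isomorphic.

The completed stalks at $z$ are local rings, so they are Morita equivalent only if they are isomorphic. Call two eigenvalues of an element of the stalk equivalent if their difference has valuation greater than $1$. The largest number of equivalence classes, over all elements, is the number of distinct eigenvalues of $e$. It is invariant under isomorphisms and anti-isomorphisms, including those acting nontrivially on the centre. This number is $2$ for an idempotent of rank one, and $r\geq3$ for a general $e$ of trace $1$.
\end{proof}

\appendix
\section{Rank $2$ and odd degree on a curve of genus $2$}\label{app}

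We prove parts (1) and (2) of Theorem~\ref{main} when $\dim M=3$. Both orders are then Azumaya, $g=g'=r=r'=2$, and the degrees are odd. The geometry of lines used here goes back to Newstead \cite{Ne}, and the degree formula is that of \cite{Sun}. In characteristic $\neq2$, the curve and the Leray class were recovered in \cite{GGL}.

We work over $k_s$, where the algebras split. It suffices to show that $\Phi$ is induced by a unique standard equivalence. The last two paragraphs of the proof of part (2) in \S\ref{proof2} then give (2), which implies (1). We may assume that $M$ and $M'$ parametrize vector bundles with determinants $\Lambda$ and $\Lambda'$ of degree one. They are smooth and projective with Picard group $\ZZ$ \cite{Ho12}, so $\Phi$ is an isomorphism.

Let $J=\Pic^0_C$. For $\zeta\in J$, the nonsplit extensions of $\Lambda\zeta^{-1}$ by $\zeta$ are stable, and give a morphism $l_\zeta:\PP^1=\PP H^1(\zeta^2\Lambda^{-1})\to M$. We claim that these are exactly the morphisms $f:\PP^1\to M$ with $\deg f^*T_M=2$.

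Normalize $\cE$ to have type $\cO(a)\oplus\cO$ on $\PP^1_K$, with $a\geq0$. Riemann--Roch gives $\deg f^*T_M=4c_2(\cE)-2a$, so degree $2$ requires $a>0$. For $a>0$ there is an exact sequence
\[
0\to\zeta\boxtimes\cO(a)\to\cE\to\mathcal I_W\otimes q^*(\Lambda\zeta^{-1})\to0
\]
with $W$ finite, and $\deg\zeta\leq0$ by stability. Thus
\[
\deg f^*T_M=2a(1-2\deg\zeta)+4\operatorname{length}W .
\]
This equals $2$ exactly when $a=1$, $\deg\zeta=0$ and $W=\varnothing$, which proves the claim.

The line bundle $\zeta=q_*\cE(-1)$ is recovered from $l_\zeta$ compatibly with field extension. So $\Phi$ induces a birational map, hence an isomorphism of varieties, $u:J\to J'$ with $\Phi(l_\zeta)=l'_{u(\zeta)}$.

For $\zeta_1\neq\zeta_2$, a bundle on both $l_{\zeta_1}$ and $l_{\zeta_2}$ contains $\zeta_1\oplus\zeta_2$ with colength one. So the two lines meet if and only if $\zeta_1\zeta_2=\Lambda(-x)$ for some $x\in C$, and they then meet in one point. Put $N=u(\cO_C)$. Since $u$ preserves incidence, there is an isomorphism $\sigma:C\to C'$ with
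\[
u(\Lambda(-x))=\Lambda'N^{-1}(-\sigma x).
\]
Taking differences shows that the linear part of $u$ is $\sigma_*$. Hence $u(\zeta)=\sigma_*\zeta\otimes N$ and $\Lambda'=\sigma_*\Lambda\otimes N^2$.

The standard equivalence $E\mapsto\sigma_*E\otimes N$ therefore acts on the set of lines as $\Phi$ does. It agrees with $\Phi$ at every point where two lines meet. These points are dense: the lines cover $M$, and the intersection points on $l_\zeta$ are traced out by the nonconstant map $C\to\PP^1$ of the pencil $|\omega\Lambda\zeta^{-2}|$. So this equivalence induces $\Phi$. It is unique, since $u$ determines $\sigma$ and $N$. \qed

\end{document}
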